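\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,left=26mm,right=26mm,top=24mm,bottom=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\title{\bfseries Prime Partitions and the Nucleolus of\\[2pt]
Matroid Covering Games: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liu, Xiao, and Fang proved that the nucleolus of a matroid covering game charges each player in proportion to its level in the prime partition, whether or not the core is empty. We give a short proof from the matroid union theorem. We move one unit between two coordinates of a constant integer vector and split the result into coalitions. This expresses the difference of two shares through excesses. Together with an integrality bound, the identity determines the core, the least core and the nucleolus. The same move computes the prime partition at any rational parameter in polynomial time.
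\end{abstract}

\section{Introduction}
Let $r$ be the rank function of a matroid on $N$, and let $t$ be rational. The minimizers of $t r(S)+|N\setminus S|$ define a preorder on $N$, in which $u$ precedes $v$ when no minimizer contains $u$ without $v$. Its classes form the \emph{prime partition at $t$}. In the \emph{covering game} of a loopless matroid, a set of elements pays for the fewest independent sets that cover it. Liu, Xiao, and Fang~\cite[Theorem~4.6]{LXF26} showed that at most two of the usual linear programs are needed to reach the nucleolus of this game, and that its shares are proportional to the levels of one prime partition. They also computed prime partitions in polynomial time. Our purpose is to prove these results more simply and in the same generality.

The preorder comes from the theory of principal partitions, surveyed by Fujishige~\cite{Fuj09}. The use of matroid union to construct such partitions is classical; see Narayanan and Vartak~\cite{NV81}. Aziz, Lachish, Paterson, and Savani~\cite{ALPS09} obtained the nucleolus of the spanning connectivity game from the levels of an order of this kind. Ba\"iou and Barahona~\cite{BB20} treated network strength games, and Xiao and Fang~\cite{XF23} treated the graphic covering game, both with a nonempty core. For the latter game, Ebert and Ellerbrock~\cite{EE26} found a polynomial time algorithm that allows an empty core; its extension to matroids is noted in~\cite{LXF26}. Matroid packing games are solved in~\cite{LXCF26}.

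The proof in~\cite{LXF26} identifies the order with reachability in the exchange graph of an optimal fractional cover. It describes the dual optimal face by complementary slackness and transfers the description to a union matroid. It then reduces the second program to constraints between consecutive blocks, using exchange arcs in one direction and bijective base exchange in the other.

We replace these steps by two lemmas. Lemma~\ref{lem:difference} writes $x(v)-x(u)$ in terms of excesses whenever $u$ precedes $v$. It gives the upper bound and the necessary conditions for both programs. Lemma~\ref{lem:slack} writes each excess in terms of a linear function that is a nonnegative integer on every densest set. It gives feasibility for both programs. The proof uses no fractional covers, linear programming duality, base exchanges or reduced program. The only matroid theorem it quotes is the union theorem, on which~\cite{LXF26} also relies.

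Three short ingredients are shared with~\cite{LXF26} and are proved again here: the decomposition of a vector into level sets, the rank estimate~\eqref{eq:estimate}, and the final summation along a chain. The closest precedent for Lemma~\ref{lem:difference} is~\cite[Lemma~5.2]{LXF26b}, where the same authors decompose a perturbed constant vector to study a connector packing game with nonempty core. We apply that device in a union matroid. There it also yields the least core and handles an empty core.

Section~\ref{sec:prelim} collects the definitions and states the union theorem. Section~\ref{sec:compute} contains the algorithm. Section~\ref{sec:game} proves the formula for the nucleolus, and needs Section~\ref{sec:compute} only for the running time.

\section{Prime partitions of a matroid}\label{sec:prelim}
\subsection{Matroid notation}
Throughout, $\mathcal M$ is a matroid with rank function $r$ on a set $N$ of $n\geq1$ elements. The incidence vector of $S\subseteq N$ is $\one_S$, and $\one_v$ stands for $\one_{\{v\}}$. For $x\in\mathbb R^N$ put $x(S)=\sum_{v\in S}x(v)$. We use an extra symbol $\bot\notin N$, with the conventions $\one_\bot=0$ and $x(\bot)=0$ for every vector $x$.

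\subsection{The prime partition and its order}
For rational $t$, let $\mathcal U_t$ be the family of subsets of $N$ minimizing
\[
 \phi_t(S)=t r(S)+|N\setminus S|.
\]
If $t\leq0$, then $\mathcal U_t=\{N\}$. If $t>0$, then $\phi_t(S\cup T)+\phi_t(S\cap T)\leq\phi_t(S)+\phi_t(T)$, so unions and intersections of minimizers are minimizers.

\begin{definition}
For $u,v\in N\cup\{\bot\}$, write $u\preceq_t v$ if no member of $\mathcal U_t$ contains $u$ and omits $v$. Write $u\prec_t v$ if moreover $v\not\preceq_t u$. An element of $N$ is \emph{mandatory} if it lies in all minimizers and \emph{excluded} if it lies in none. The equivalence classes of $\preceq_t$ on the other elements of $N$ are the \emph{variable blocks}. These ordered blocks, the set of mandatory elements and the set of excluded elements make up the \emph{prime partition at $t$}.
\end{definition}

Thus $\bot\preceq_t v$ always holds, and an element $u$ is excluded exactly when $u\preceq_t\bot$.

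\subsection{Matroid union}
We use the matroid union theorem in the following form~\cite[Corollary~42.1a]{Schr03}. For an integer $j\geq1$, the unions of $j$ independent sets of $\mathcal M$ are the independent sets of a matroid $\mathcal M^j$, with rank function
\begin{equation}\label{eq:union}
 r_j(S)=\min_{T\subseteq S}\{j r(T)+|S\setminus T|\}.
\end{equation}
Given an independence oracle, one can find $j$ disjoint independent sets with a largest union in time polynomial in $n$ and $j$~\cite[Chapter~42]{Schr03}.

For $w\in\mathbb Z_{\geq0}^N$, let $d_j(w)$ be the least value of $w(N)-\sum_i|I_i|$ over independent sets $I_1,\dots,I_j$ with $\sum_i\one_{I_i}\leq w$. If each $v$ is replaced by $w(v)$ parallel copies, this is the number of copies missed by a largest union of $j$ independent sets. Further copies of an element already present do not raise the rank of a set, so~\eqref{eq:union} gives
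\begin{equation}\label{eq:deficiency}
 d_j(w)=\max_{S\subseteq N}\{w(S)-j r(S)\}.
\end{equation}
The case $d_j(w)=0$ is Edmonds' partition theorem~\cite{Edm65}:
\begin{equation}\label{eq:partition}
 w=\sum_{i=1}^j\one_{I_i}\text{ for some independent sets }I_i
 \quad\Longleftrightarrow\quad
 w(S)\leq j r(S)\text{ for all }S\subseteq N.
\end{equation}

\subsection{Independent set covering}\label{sec:covering}
Assume that $\mathcal M$ has no loops. Let $\gamma(S)$ be the least number of independent sets covering $S$, so that $\gamma(\varnothing)=0$. Put
\[
 a_f=\max_{\varnothing\ne T\subseteq N}\frac{|T|}{r(T)},\qquad a^*=\gamma(N).
\]
Taking $w=\one_N$ in~\eqref{eq:partition} shows that $a^*=\lceil a_f\rceil$. Call $T$ \emph{tight} if $|T|=a_f r(T)$. The tight sets, including $\varnothing$, are the members of $\mathcal U_{a_f}$. Their union $W$ is tight and nonempty. No element is mandatory, so the variable blocks partition $W$. We write $\preceq$ and $\prec$ for the relations at $t=a_f$.

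Call $x\in\mathbb R^N$ \emph{monotone} if $x(u)\leq x(v)$ whenever $u\preceq v$ in $N\cup\{\bot\}$. Equivalently, $x$ is nonnegative, vanishes outside $W$, is constant on each variable block, and does not decrease along the order of the blocks.

\begin{lemma}\label{lem:cone}
The monotone vectors are the nonnegative linear combinations of the vectors $\one_T$ with $T$ tight.
\end{lemma}
\begin{proof}
Each such $\one_T$ is monotone by the definition of $\preceq$. For $u\in W$, the set $\{v:u\preceq v\}$ is the intersection of the tight sets containing $u$, so it is tight. If $x$ is monotone and $s>0$, then $\{v:x(v)\geq s\}$ is a union of sets of this form and is also tight. Finally, $x=\sum_i(s_i-s_{i-1})\one_{\{v:\,x(v)\geq s_i\}}$, where $s_0=0$ and $s_1<s_2<\cdots$ are the positive values of $x$.
\end{proof}

\section{Computing the prime partition}\label{sec:compute}
In this section loops are allowed. We may assume $t>0$, since otherwise every element is mandatory.

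\subsection{Reducing the parameter}\label{sec:reduce}
Let $\mathcal T$ be the set of fractions $i/j$ with integers $0\leq i\leq n$ and $1\leq j\leq n$, as in~\cite{LXF26}. The sign of
\[
 \phi_t(S)-\phi_t(T)=t\bigl(r(S)-r(T)\bigr)-\bigl(|S|-|T|\bigr)
\]
depends on $t$ only through its comparisons with the members of $\mathcal T$. If $t\in\mathcal T$, keep it. If $t>n$, replace it by $n+1$. Otherwise $t$ lies strictly between consecutive members $i/j$ and $i'/j'$, and we replace it by $(i+i')/(j+j')$, which lies in the same open interval. The family $\mathcal U_t$ is unchanged, and now $t=p/q$ with positive integers $p,q\leq2n$.

\subsection{Comparing two elements}
\begin{theorem}\label{thm:algorithm}
Let $t=p/q$ with positive integers $p,q$, and put $w=q\one_N$. For $u,v\in N\cup\{\bot\}$,
\[
 u\preceq_t v\quad\Longleftrightarrow\quad d_p(w+\one_u-\one_v)\leq d_p(w).
\]
An element $v$ is mandatory if and only if $d_p(w-\one_v)<d_p(w)$. Consequently, the prime partition and its order at any rational parameter, written in binary, can be computed in polynomial time from an independence oracle.
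\end{theorem}
\begin{proof}
The function $w(S)-p r(S)=q(n-\phi_t(S))$ is integer valued. By~\eqref{eq:deficiency} its maximum is $d_p(w)$, and its maximizers are the members of $\mathcal U_t$. Adding $\one_u-\one_v$ to $w$ raises the function by one on the sets that contain $u$ and omit $v$, and raises it nowhere else. Hence the maximum rises exactly when one of these sets is in $\mathcal U_t$. Subtracting $\one_v$ lowers the function by one on the sets containing $v$ and leaves it unchanged elsewhere. Hence the maximum falls exactly when all members of $\mathcal U_t$ contain $v$.

After the reduction in Section~\ref{sec:reduce}, each of these $O(n^2)$ tests is a union of at most $2n$ independent sets on $O(n^2)$ copies. A set of copies is independent when it represents distinct elements forming an independent set of $\mathcal M$, which takes one oracle call to check.
\end{proof}

\paragraph{Relation to the exchange graph.}
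The algorithm of~\cite{LXF26} is more economical, as it needs at most two unions and a graph search. For completeness we recall why that search works~\cite[Theorem~3.1]{LXF26}. The argument in this paragraph is theirs, and nothing below depends on it.

Give bases $B_i$ positive weights $\mu_i$ of total $t$, and put $c=\sum_i\mu_i\one_{B_i}$. Every $S\subseteq N$ satisfies
\[
 \sum_{v\in N}\min\{1,c(v)\}\leq c(S)+|N\setminus S|\leq\phi_t(S).
\]
The left side can be made equal to $\min\phi_t$: extend the $p$ sets attaining $d_p(q\one_N)$ to bases and give each weight $1/q$. For any weighting with this value, the minimizers are the sets $S$ for which both inequalities are equalities. The first equality says that $S$ contains every $v$ with $c(v)<1$ and no $v$ with $c(v)>1$. The second says that each $B_i\cap S$ spans $S$, that is, $S$ contains the fundamental circuit of every $v\in S\setminus B_i$. Draw arcs from each $v\notin B_i$ to the other members of its fundamental circuit. The second condition then says that no arc leaves $S$. So the mandatory elements are those reachable from $\{c<1\}$, the excluded elements are those that reach $\{c>1\}$, and on the rest $\preceq_t$ is reachability. With Section~\ref{sec:reduce}, one union suffices to build such a graph, and no interpolation of weightings is needed.

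\section{Matroid covering games}\label{sec:game}

\subsection{The game and the linear programming sequence}
Let $\mathcal M$ be loopless, and keep the notation of Section~\ref{sec:covering}. The covering game has player set $N$ and cost function $\gamma$. As in~\cite{LXF26}, its \emph{allocations} are the members of $X_0=\{x\in\mathbb R^N_{\geq0}:x(N)=a^*\}$. A coalition $S\subseteq N$ has \emph{excess} $e(S,x)=\gamma(S)-x(S)$. The \emph{core} consists of the allocations with no negative excess. The \emph{nucleolus}~\cite{Sch69} is the allocation whose excesses, sorted from smallest to largest, form the lexicographically largest list.

The sequence of Maschler, Peleg, and Shapley~\cite{MPS} begins with
\[
 (\mathrm{LP}_1)\qquad
 \max\{\varepsilon:\ x\in X_0,\ e(S,x)\geq\varepsilon\text{ for all }S\subseteq N\}.
\]
Denote its value by $\varepsilon_1$ and its set of optimal allocations, the \emph{least core}, by $X_1$. Say that $S$ \emph{varies} if $x(S)$ is not constant on $X_1$. When $X_1$ has more than one point, the next program is
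\[
 (\mathrm{LP}_2)\qquad
 \max\{\varepsilon:\ x\in X_1,\ e(S,x)\geq\varepsilon\text{ for all }S\text{ that vary}\}.
\]
The nucleolus lies in $X_1$. It is also optimal in $(\mathrm{LP}_2)$, because excesses that are constant on $X_1$ do not affect lexicographic comparisons within $X_1$.

\subsection{Two identities for the excesses}
Write $a_f=p/q$ with positive integers $p,q$, and set
\[
 k=\max\{1,a^*-1\},\qquad
 \bar\varepsilon=k\Bigl(1-\frac{a^*}{a_f}\Bigr)\leq0 .
\]
The first identity turns bounds on excesses into bounds on differences of shares.

\begin{lemma}\label{lem:difference}
Let $u\preceq v$ in $N\cup\{\bot\}$. There are coalitions $S_1,\dots,S_p$ and a constant $c\geq0$ such that
\begin{equation}\label{eq:difference}
 x(v)-x(u)=c+\sum_{i=1}^p\bigl(e(S_i,x)-\bar\varepsilon\bigr)
 \qquad\text{for all }x\in X_0 .
\end{equation}
\end{lemma}
\begin{proof}
We first check that every $S\subseteq N$ satisfies
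\begin{equation}\label{eq:estimate}
 p\,r_k(S)\geq kq|S|,\qquad\text{with equality only if $S$ is tight.}
\end{equation}
For $k=1$ this is the definition of $a_f$. Otherwise $k=a^*-1<a_f$, so $p>kq$. A set $T$ attaining the minimum in~\eqref{eq:union} gives
\[
 p\,r_k(S)=kp\,r(T)+p|S\setminus T|\geq kq|T|+kq|S\setminus T|,
\]
and equality forces $T$ to be tight and equal to $S$.

Now consider the nonnegative integer vector
\[
 w=kq\one_N+\one_u-\one_v .
\]
If $S$ is tight, then $w(S)\leq kq|S|\leq p\,r_k(S)$, because $u\preceq v$. If $S$ is not tight, then $w(S)\leq kq|S|+1\leq p\,r_k(S)$. By~\eqref{eq:partition} for the matroid $\mathcal M^k$, we can write $w=\sum_{i=1}^p\one_{S_i}$ with $\gamma(S_i)\leq k$. Take the inner product with $x\in X_0$. Since $kqa^*=p(k-\bar\varepsilon)$, we obtain
\[
 x(v)-x(u)=\sum_{i=1}^p\bigl(k-\bar\varepsilon-x(S_i)\bigr).
\]
This is~\eqref{eq:difference} with $c=\sum_i(k-\gamma(S_i))$.
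\end{proof}

The second identity bounds the excesses of a monotone allocation from below.

\begin{lemma}\label{lem:slack}
For each coalition $S$ there are a constant $c_S\geq0$ and a linear function $\sigma_S$ on $\mathbb R^N$ such that
\begin{equation}\label{eq:slack}
 e(S,x)-\bar\varepsilon=c_S+\sigma_S(x)\qquad\text{for all }x\in X_0,
\end{equation}
and $\sigma_S(\one_T)$ is a nonnegative integer for every tight $T$. In particular, $\sigma_S$ is nonnegative on monotone vectors.
\end{lemma}
\begin{proof}
Put $j=\gamma(S)$ and $\sigma_S(x)=\min\{j/a_f,1\}\,x(N)-x(S)$. On $X_0$, the difference $e(S,x)-\sigma_S(x)$ equals $0$ if $j=a^*$, and equals $j(1-a^*/a_f)$ if $j\leq a^*-1$. Both constants are at least $\bar\varepsilon$, which gives~\eqref{eq:slack}. For tight $T$,
\[
 \sigma_S(\one_T)=\min\{j r(T),|T|\}-|S\cap T|.
\]
This integer is nonnegative, since $S\cap T$ is a union of $j$ independent subsets of $T$. The last claim follows from Lemma~\ref{lem:cone}.
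\end{proof}

\subsection{The first linear program and the core}
The two identities give Theorems~4.1 and~4.3 of~\cite{LXF26} together.

\begin{theorem}\label{thm:least-core}
We have $\varepsilon_1=\bar\varepsilon=(a^*-1)(1-a^*/a_f)$, and $X_1$ is the set of monotone allocations. The core equals $X_1$ when $a_f$ is an integer and is empty otherwise.
\end{theorem}
\begin{proof}
Monotone allocations exist, for instance $a^*\one_W/|W|$, and by Lemma~\ref{lem:slack} all their excesses are at least $\bar\varepsilon$. Conversely, \eqref{eq:difference} shows that an allocation with all excesses at least $\bar\varepsilon$ is monotone. With $u=v$, it shows that no allocation has all excesses greater than $\bar\varepsilon$. This determines $\varepsilon_1$ and $X_1$. The two expressions for $\bar\varepsilon$ agree because $a^*=1$ implies $a_f=1$. Finally, $\bar\varepsilon$ is zero if $a_f=a^*$ and negative otherwise.
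\end{proof}

\subsection{The nucleolus}
\begin{definition}
The \emph{level} $\lambda(v)$ of $v\in W$ is the largest $i$ for which there is a chain $\bot\prec v_1\prec\cdots\prec v_i=v$. For $v\notin W$, put $\lambda(v)=0$.
\end{definition}

For $v\in W$, the level counts the members of a longest chain of variable blocks ending at the block of $v$. If $n_i$ elements have level $i$, then $\lambda(N)=\sum_i i\,n_i$. The vector $\lambda$ is monotone, and $\lambda(v)-\lambda(u)\geq1$ whenever $u\prec v$. We can now prove the main theorem, which is~\cite[Theorem~4.6]{LXF26}.

\begin{theorem}\label{thm:nucleolus}
The nucleolus of the covering game is
\[
 \eta=z\lambda,\qquad\text{where }z=\frac{a^*}{\lambda(N)} .
\]
Either $X_1=\{\eta\}$, or $(\eta,\varepsilon_1+z)$ is the only optimal solution of $(\mathrm{LP}_2)$.
\end{theorem}
\begin{proof}
The vector $z\lambda$ is a monotone allocation, so it lies in $X_1$. If it is the only point of $X_1$, we are done. Assume that it is not.

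We first show that $(z\lambda,\varepsilon_1+z)$ is feasible in $(\mathrm{LP}_2)$. Let $S$ vary. Then $\sigma_S$ is not identically zero on $X_1$, so Lemmas~\ref{lem:cone} and~\ref{lem:slack} give a tight $T$ with $\sigma_S(\one_T)\geq1$. The vector $\lambda-\one_T$ is monotone. Indeed, both terms are constant on each class of $\preceq$, and along $u\prec v$ the first increases by at least one and the second by at most one. Hence $\sigma_S(\lambda)\geq\sigma_S(\one_T)\geq1$, and~\eqref{eq:slack} gives $e(S,z\lambda)\geq\varepsilon_1+z$.

Next, for $u\prec v$, the difference $x(v)-x(u)$ is not constant on $X_1$. Since $X_1$ has more than one point, Lemma~\ref{lem:cone} gives a nonempty tight set $U\subsetneq W$. At the points $a^*\one_U/|U|$ and $a^*\one_W/|W|$ of $X_1$, the difference lies in $\{0,a^*/|U|\}$ and $\{0,a^*/|W|\}$, respectively. A constant value would therefore be zero, but the value at $z\lambda$ is positive.

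Now let $(x,\varepsilon_1+z')$ be feasible in $(\mathrm{LP}_2)$, with $z'\geq z$. For $u\prec v$, the preceding paragraph shows that some coalition $S_i$ in~\eqref{eq:difference} varies. Its term is at least $z'$, and all other terms are nonnegative because $x\in X_1$. Thus $x(v)-x(u)\geq z'$. Summing along a longest chain from $\bot$ to each element of $W$, and using $x\geq0$ outside $W$, we get
\[
 x\geq z'\lambda\geq z\lambda .
\]
Both $x$ and $z\lambda$ have total $a^*$, so $x=z\lambda$ and $z'=z$. The optimum of $(\mathrm{LP}_2)$ is therefore unique, and its allocation is the nucleolus.
\end{proof}

The formula can be evaluated in polynomial time. By~\eqref{eq:deficiency}, $a_f$ is the least positive $i/j\in\mathcal T$ with $d_i(j\one_N)=0$. Theorem~\ref{thm:algorithm} then gives $\prec$, and the levels are lengths of longest paths from $\bot$ in this acyclic relation.

\paragraph{An example with an empty core.}
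We illustrate Lemma~\ref{lem:difference} on an example from~\cite{LXF26}, with its coloop removed. Let $N$ be the disjoint union of $H=\{h_1,\dots,h_5\}$ and $L=\{l_1,\dots,l_5\}$. A set $I$ is independent if $|I|\leq4$ and $|I\cap H|\leq2$. Then $a_f=5/2$, $a^*=3$, $k=2$ and $\varepsilon_1=-2/5$. The tight sets are $\varnothing$, $H$ and $N$.

The five coalitions $N\setminus\{h_i,l_i\}$ have cost two and cover every element $kq=4$ times. Replace the first by $N\setminus\{h_1,h_2\}$, which also has cost two. The resulting coalitions $S_1,\dots,S_5$ have incidence vectors summing to $4\one_N+\one_{l_1}-\one_{h_2}$, so every allocation satisfies
\[
 x(h_2)-x(l_1)=\sum_{i=1}^5\Bigl(e(S_i,x)+\frac25\Bigr).
\]
The levels are one on $L$ and two on $H$. Hence $z=1/5$, and the nucleolus charges $1/5$ to each element of $L$ and $2/5$ to each element of $H$. At the nucleolus, the first term of the sum equals $z$ and the other four vanish.

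\begin{thebibliography}{99}
\bibitem{ALPS09}
H.~Aziz, O.~Lachish, M.~Paterson, and R.~Savani.
Wiretapping a hidden network.
In \emph{Internet and Network Economics (WINE 2009)}, LNCS 5929, pages 438--446. Springer, 2009.

\bibitem{BB20}
M.~Ba\"iou and F.~Barahona.
Network strength games: the core and the nucleolus.
\emph{Mathematical Programming} 180 (2020), 117--136.

\bibitem{EE26}
D.~Ebert and A.~Ellerbrock.
Nucleolus computation by non-zero-constrained optimization.
Preprint, 2026.

\bibitem{Edm65}
J.~Edmonds.
Minimum partition of a matroid into independent subsets.
\emph{Journal of Research of the National Bureau of Standards} 69B (1965), 67--72.

\bibitem{Fuj09}
S.~Fujishige.
Theory of principal partitions revisited.
In \emph{Research Trends in Combinatorial Optimization}, pages 127--162. Springer, 2009.

\bibitem{LXCF26}
P.~Liu, H.~Xiao, X.~Chen, and Q.~Fang.
Matroid packing games: the core and the nucleolus.
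arXiv:2609.37278, 2026.

\bibitem{LXF26}
P.~Liu, H.~Xiao, and Q.~Fang.
Prime partitions of matroids and matroid covering games.
arXiv:2611.41094, 2026.

\bibitem{LXF26b}
P.~Liu, H.~Xiao, and Q.~Fang.
The core and the nucleolus of $S$-$T$ transversal games.
arXiv:2611.41118, 2026.

\bibitem{MPS}
M.~Maschler, B.~Peleg, and L.~S. Shapley.
Geometric properties of the kernel, nucleolus, and related solution concepts.
\emph{Mathematics of Operations Research} 4 (1979), 303--338.

\bibitem{NV81}
H.~Narayanan and M.~N. Vartak.
An elementary approach to the principal partition of a matroid.
\emph{Transactions of the IECE of Japan} E64 (1981), 227--234.

\bibitem{Sch69}
D.~Schmeidler.
The nucleolus of a characteristic function game.
\emph{SIAM Journal on Applied Mathematics} 17 (1969), 1163--1170.

\bibitem{Schr03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

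\bibitem{XF23}
H.~Xiao and Q.~Fang.
Arboricity games: the core and the nucleolus.
\emph{Mathematical Programming} 198 (2023), 1--25.
\end{thebibliography}
\end{document}
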